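\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the classification of independence properties of the Matsumoto--Yor type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koudou and Vallois found four classes of smooth decreasing bijections $f$ of $(0,\infty)$ for which $f(X+Y)$ and $f(X)-f(X+Y)$ can be independent when $X$ and $Y$ are. We give a short proof of their classification, without their analyticity assumption. An elimination shows that $1/f'$ solves a linear differential equation with constant coefficients, and one integration produces the four classes together. A single identity then gives the converse. The published statement needs one correction: exponential $Y$ must be excluded, since it makes every $f$ possible. We determine all the admissible laws, in this case as well as in the others.
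\end{abstract}

\section{Introduction}

A generalized inverse Gaussian (GIG) law has a density proportional to
\begin{equation}\label{gig}
x^{-b-1}e^{-\lambda x-\mu/x},\qquad x>0,
\end{equation}
with $b\in\mathbb R$ and $\lambda,\mu>0$. We are concerned with the following results, which grew out of an independence property of these laws.

\medskip\noindent\textbf{(1)} Let $b>0$, let $X$ have the law \eqref{gig}, and let $Y$ be an independent gamma variable with shape $b$ and rate $\lambda$. For $f(x)=1/x$, the variables
\begin{equation}\label{UV}
U=f(X+Y),\qquad V=f(X)-f(X+Y)
\end{equation}
are independent. This is the \emph{Matsumoto--Yor property} \cite{MY}. Letac and Weso{\l}owski \cite{LW} showed that no other non-degenerate laws on $(0,\infty)$ have it.

\medskip\noindent\textbf{(2)} Koudou and Vallois \cite{KV} asked which decreasing bijections $f$ of $(0,\infty)$ can take the place of $1/x$. Their main result \cite[Theorem 2.2]{KV} is a list of four classes, obtained for smooth densities under the assumption that $F=1/f'$ is the sum of a power series. They also found the corresponding laws, and in \cite{KV11} they characterized these laws under weaker assumptions. Sasada and Uozumi \cite{SU} later derived the maps on the list from quadrirational Yang--Baxter maps.

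\medskip\noindent\textbf{(3)} Gyotoku \cite[Example 15]{G} recently observed that maps of the type \eqref{UV} preserve the independence of a two-parameter family of measures, in which $Y$ and $V$ are exponential. The formulas involve no special property of $f$. It follows that the classification can only hold for non-exponential $Y$. This restriction is tacit in the proof given in \cite{KV}, but is missing from the statement (see Remark~\ref{rem:exp}).

\medskip
The only proof of the classification that we know is the original one. It reaches an equation of the form
\begin{equation}\label{delay}
F'(x+y)+F'(x)=k(y)\bigl(F(x+y)-F(x)\bigr),\qquad x,y>0,
\end{equation}
where $k$ is expressed through $F$, and expands it as a double power series. The resulting quadratic recurrences for the coefficients of $F$ lead to four cases, which are integrated separately. The converse is also treated case by case.

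We keep from \cite{KV} the mixed derivative of the logarithm of the density, the function $F$, and equation \eqref{delay}. Our main observation is that $k$ need not be known. Differentiating in $x$ and eliminating $k$ leads in a few lines to $F''=\kappa F+\nu$ with constant $\kappa,\nu$. The series and the recurrences disappear, and so does the analyticity assumption. We also write the four classes as one relation, \eqref{class} below, so that the integration and the converse are each done once.

Reductions to linear differential equations are familiar for related functional equations in the theory of means; see Balogh, Ibrogimov and Mityagin \cite{BIM} and Kiss \cite{K}. The latter paper also has an ``affine or nowhere affine'' alternative akin to Lemma~\ref{lem:affine}. Checking independence through multiplicative identities is standard (see, e.g., \cite{KW}), and our determination of the laws is an elementary form of the dimension count in \cite{G}. Our proofs rely on none of these results and use only calculus.

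Section~\ref{sec:main} contains the statements. In Section~\ref{sec:nec} we show that $f$ must lie in one of the four classes. Section~\ref{sec:laws} gives the converse and the laws.

\section{Main results}\label{sec:main}

\begin{definition}
Let $f$ be a decreasing bijection of $(0,\infty)$, and let $X,Y$ be independent positive random variables.
\begin{enumerate}
\item[(1)] As in \cite{KV}, $f$ is an \emph{LWMY function with respect to $(X,Y)$} if the variables $U,V$ in \eqref{UV} are independent.
\item[(2)] We call $f$ \emph{smooth} if it is three times differentiable and $f'$ does not vanish. We call $(X,Y)$ \emph{smooth} if $X$ and $Y$ have densities $p_X,p_Y$ that are positive and twice differentiable on $(0,\infty)$.
\end{enumerate}
\end{definition}

All the conditions in (2) are in force in \cite[Theorem 2.2]{KV}, where $1/f'$ must in addition be the sum of a power series. Throughout, we write
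\[
g=f^{-1},\qquad F=1/f',\qquad T_f(x,y)=\bigl(f(x+y),\,f(x)-f(x+y)\bigr).
\]
For $\beta>0$ and $x>0$, put
\[
E_\beta(x)=\frac{e^{\beta x}-1}{\beta},\qquad R_\beta(x)=\frac{1-e^{-\beta x}}{\beta},\qquad E_0(x)=R_0(x)=x.
\]

\begin{theorem}\label{thm:class}
A smooth $f$ is an LWMY function with respect to some smooth pair $(X,Y)$, with $Y$ not exponentially distributed, if and only if there are $\alpha,\beta\ge0$ and $c>0$ such that
\begin{equation}\label{class}
E_\alpha(f(x))\,E_\beta(x)=c,\qquad x>0.
\end{equation}
\end{theorem}

\begin{remark}
Solving \eqref{class} for $f$ gives exactly the four classes of \cite{KV}. With their functions
\[
f_1(x)=\frac1{e^x-1},\qquad g_1(x)=\log\frac{1+x}{x},\qquad f_\delta^*(x)=\log\frac{e^x+\delta-1}{e^x-1},
\]
we get
\[
f(x)=\begin{cases}
c/x, & \alpha=\beta=0,\\
c\beta\,f_1(\beta x), & \alpha=0,\ \beta>0,\\
\alpha^{-1}g_1\bigl(x/(\alpha c)\bigr), & \alpha>0,\ \beta=0,\\
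\alpha^{-1}f^*_{\delta}(\beta x)\ \text{ with }\delta=\alpha\beta c, & \alpha>0,\ \beta>0.
\end{cases}
\]
\end{remark}

The second theorem describes the laws, including the exponential case. The sign $\propto$ means equality up to a positive constant factor.

\begin{theorem}\label{thm:laws}
Let $f$ and $(X,Y)$ be smooth.
\begin{enumerate}
\item[\textup{(1)}] The variables $U$ and $V$ are independent if and only if, for some $b,\lambda,\mu>0$,
\begin{equation}\label{lawXY}
p_X(x)\propto |f'(x)|\,R_\alpha(f(x))^{b-1}e^{-\lambda x-\mu f(x)},\qquad
p_Y(y)\propto R_\beta(y)^{b-1}e^{-\lambda y},
\end{equation}
where either $f$ satisfies \eqref{class} with these $\alpha,\beta$, or $b=1$. When $b=1$, the factors $R_\alpha,R_\beta$ are absent and $f$ is arbitrary.
\item[\textup{(2)}] In that case,
\begin{equation}\label{lawUV}
p_U(u)\propto |g'(u)|\,R_\beta(g(u))^{b-1}e^{-\mu u-\lambda g(u)},\qquad
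p_V(v)\propto R_\alpha(v)^{b-1}e^{-\mu v}.
\end{equation}
\end{enumerate}
\end{theorem}

For $f(x)=1/x$ these are the GIG and gamma laws. For $f_1$ and $f_\delta^*$ they are the laws of \cite[Theorems 2.4 and 2.14]{KV}. For $b=1$ they are those of \cite[Example 15]{G}.

\begin{remark}\label{rem:exp}
Without the restriction on $Y$, Theorem~\ref{thm:class} is false, even under all the hypotheses of \cite{KV}. Take $f(x)=x^{-2}$, so that $F(x)=-x^3/2$ is a polynomial. By Theorem~\ref{thm:laws}, $U$ and $V$ are independent when
\[
p_X(x)\propto x^{-3}e^{-x-1/x^2},\qquad p_Y(y)=e^{-y}.
\]
Yet $f$ is in none of the four classes, since \eqref{class} implies $xf(x)\le c$. The proof in \cite{KV} leaves this case out when it divides by $(\log p_Y)''$ in Lemma~3.4 of that paper. Theorem~\ref{thm:class} shows that exponential $Y$ is the only exception.
\end{remark}

\section{The possible smooth LWMY functions}\label{sec:nec}

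Let $f$ and $(X,Y)$ be smooth. The map $T_f$ is a diffeomorphism of $(0,\infty)^2$, with inverse $T_g$ and Jacobian $-f'(x)f'(x+y)$. Hence $(U,V)$ has the positive, twice differentiable density
\begin{equation}\label{density}
p(u,v)=p_X(x)\,p_Y(y)\,F(x)F(x+y),\qquad (u,v)=T_f(x,y).
\end{equation}
In the rest of this section, $U$ and $V$ are independent. Then $p(u,v)p(u',v')=p(u,v')p(u',v)$ almost everywhere, and by continuity everywhere. Taking $u'=v'=1$ shows that $p(u,v)=p_U(u)p_V(v)$ everywhere, with positive, twice differentiable densities $p_U,p_V$.

\begin{lemma}\label{lem:affine}
\textup{(1)} The functions $\phi=\log p_Y$ and $\psi=\log p_V$ satisfy
\begin{equation}\label{key}
\phi''(y)\,F(x)F(x+y)=\psi''\bigl(f(x)-f(x+y)\bigr),\qquad x,y>0.
\end{equation}
\textup{(2)} For any solution $(\phi,\psi)$ of \eqref{key}, if $\phi''$ has a zero, then $\phi$ and $\psi$ are affine.
\end{lemma}

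\begin{proof}
(1) Put $s=x+y$ and take logarithms in \eqref{density}. This shows that $\phi(s-x)-\psi(f(x)-f(s))$ is a function of $x$ plus a function of $s$. Its mixed derivative in $s$ and $x$ is therefore zero, which is \eqref{key}.

(2) Let $\phi''(y_0)=0$. The continuous function $x\mapsto f(x)-f(x+y_0)$ tends to $\infty$ at $0$ and to $0$ at $\infty$, so it takes every positive value. Thus \eqref{key} gives $\psi''\equiv0$, and then $\phi''\equiv0$.
\end{proof}

\begin{lemma}\label{lem:ode}
If $Y$ is not exponential, then $F''=\kappa F+\nu$ for some real constants $\kappa,\nu$.
\end{lemma}

\begin{proof}
Since $\phi$ is not affine, $\phi''$ has no zero, and we may set $L=\log|\phi''|$. Fix $v$, and regard $x=g(u+v)$, $s=g(u)$ and $y=s-x$ as functions of $u$. Their derivatives are $F(x)$, $F(s)$ and $F(s)-F(x)$. By \eqref{key},
\begin{equation}\label{level}
L(y)+\log|F(x)|+\log|F(s)|\quad\text{does not depend on }u.
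\end{equation}

This implies that $L$ is differentiable at every $y_0>0$. Indeed, $x\mapsto f(x)-f(x+y_0)$ is not constant, so $F(x_0)\ne F(x_0+y_0)$ for some $x_0$. At $(u,v)=T_f(x_0,y_0)$ we have $dy/du\neq0$. So $u$ is a differentiable function of $y$ near $y_0$, and by \eqref{level} so is $L(y)$.

Put $k=-L'$. Differentiate \eqref{level} in $u$, and then differentiate the result in $x$ with $y$ fixed. For all $x,y>0$ and $s=x+y$, we get
\begin{align*}
F'(s)+F'(x)&=k(y)\bigl(F(s)-F(x)\bigr),\\
F''(s)+F''(x)&=k(y)\bigl(F'(s)-F'(x)\bigr).
\end{align*}
Multiplying the second equation by $F(s)-F(x)$ and using the first eliminates $k$:
\[
\bigl(F''(s)+F''(x)\bigr)\bigl(F(s)-F(x)\bigr)=F'(s)^2-F'(x)^2.
\]
With $W=FF''-(F')^2$, this reads
\begin{equation}\label{linear}
F(x)F''(s)-F''(x)F(s)=W(s)-W(x).
\end{equation}
Both sides are antisymmetric in $(x,s)$, so \eqref{linear} holds for all $x,s>0$. We saw above that $F$ is not constant. Choose $x_1,x_2$ with $F(x_1)\ne F(x_2)$, and subtract the two instances of \eqref{linear}:
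\[
\bigl(F(x_1)-F(x_2)\bigr)F''(s)=\bigl(F''(x_1)-F''(x_2)\bigr)F(s)+W(x_2)-W(x_1),\qquad s>0.
\]
This is the required equation.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:class}]
By Lemma~\ref{lem:ode}, $F$ extends to a solution of $F''=\kappa F+\nu$ on $\mathbb R$. We have $F(0)=0$, since otherwise $f'$ would be bounded near $0$, whereas $f(0+)=\infty$. If $\kappa$ were negative, $F$ would be periodic and would thus vanish somewhere in $(0,\infty)$. Hence $\kappa=\beta^2$ with $\beta\ge0$.

So $F$ is a linear combination of $x$ and $x^2$ if $\beta=0$, and of $1-e^{-\beta x}$ and $e^{\beta x}-2+e^{-\beta x}$ if $\beta>0$. In both cases the two functions are, up to constant factors, $E/E'$ and $E^2/E'$, where $E=E_\beta$. Therefore
\[
f'=\frac1F=-\frac{E'}{E\,(\alpha+\gamma E)}
\]
for some real $\alpha,\gamma$. As $f'<0$ and $E$ increases from $0$ to $\infty$, we have $\alpha,\gamma\ge0$. As $f(\infty)=0$,
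\[
f(x)=\int_{E(x)}^\infty\frac{dt}{t(\alpha+\gamma t)}.
\]
Convergence forces $\gamma>0$. The integral is then $\alpha^{-1}\log\bigl(1+\alpha/(\gamma E(x))\bigr)$, read as $1/(\gamma E(x))$ if $\alpha=0$. This is \eqref{class} with $c=1/\gamma$.
\end{proof}

\section{Proof of the converse and of Theorem~\ref{thm:laws}}\label{sec:laws}

\begin{proof}[Proof of the ``if'' parts of Theorems~\ref{thm:class} and~\ref{thm:laws}]
The function $R_\beta(y)^{b-1}e^{-\lambda y}$ is integrable on $(0,\infty)$ exactly when $b,\lambda>0$. For $b,\lambda,\mu>0$, the expression for $p_X$ in \eqref{lawXY} is integrable too: bound $e^{-\lambda x}$ by $1$ and substitute $w=f(x)$. So \eqref{lawXY} defines a smooth pair.

Let $(u,v)=T_f(x,y)$ and $s=x+y$, so that $f(s)=u$ and $f(x)=u+v$. If \eqref{class} holds, then
\begin{equation}\label{identity}
\frac{R_\beta(y)}{R_\beta(s)}
=1-\frac{E_\beta(x)}{E_\beta(s)}
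=1-\frac{E_\alpha(u)}{E_\alpha(u+v)}
=\frac{R_\alpha(v)}{R_\alpha(u+v)}.
\end{equation}
Here the middle equality comes from \eqref{class}, and the other two from the definitions. By \eqref{density} and \eqref{identity},
\begin{align*}
p(u,v)&\propto |F(s)|\,\bigl(R_\alpha(u+v)R_\beta(y)\bigr)^{b-1}e^{-\lambda s-\mu(u+v)}\\
&=|F(s)|\,R_\beta(s)^{b-1}e^{-\lambda s-\mu u}\cdot R_\alpha(v)^{b-1}e^{-\mu v}.
\end{align*}
For $b=1$, this computation does not need \eqref{identity} and is valid for every smooth $f$. Since $s=g(u)$ and $F(s)=g'(u)$, the variables $U$ and $V$ are independent, with the densities \eqref{lawUV}.

Finally, $(\log R_\beta)''=(1/E_\beta)'<0$, so $Y$ is not exponential when $b\ne1$.
\end{proof}

Theorem~\ref{thm:class} is now proved. It remains to show that there are no other laws.

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:laws}]
Let $U,V$ be independent, and let $\phi=\log p_Y$ and $\psi=\log p_V$. If $Y$ is exponential, put $b=1$. Otherwise $f$ satisfies \eqref{class}, and Lemma~\ref{lem:affine}(1), applied to the laws \eqref{lawXY} with $b=2$, shows that $(\log R_\beta,\log R_\alpha)$ solves \eqref{key}. In this case, define $b\in\mathbb R$ by $\phi''(1)=(b-1)(\log R_\beta)''(1)$.

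In either case the pair
\[
\bigl(\phi-(b-1)\log R_\beta,\ \psi-(b-1)\log R_\alpha\bigr)
\]
solves the linear equation \eqref{key}, and the second derivative of its first component vanishes at $1$. By Lemma~\ref{lem:affine}(2), both components are affine. Hence $p_Y$ and $p_V$ have the stated forms, and integrability gives $b,\lambda,\mu>0$.

Let $\tilde p_X,\tilde p_U$ be the densities that \eqref{lawXY} and \eqref{lawUV} give for these parameters. Dividing the two instances of \eqref{density}, we obtain
\[
\frac{p_X(x)}{\tilde p_X(x)}=\frac{p_U(f(s))}{\tilde p_U(f(s))},\qquad 0<x<s.
\]
So the left-hand side is constant, and $p_X=\tilde p_X$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BIM} Z.M. Balogh, O.O. Ibrogimov and B.S. Mityagin (2016). Functional equations and the Cauchy mean value theorem. \emph{Aequationes Math.} \textbf{90}. arXiv:1508.00329.

\bibitem{G} Y. Gyotoku (2026). The independence-preserving property and planar web geometry. arXiv:2607.20646.

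\bibitem{K} T. Kiss (2022). Regular solutions of a functional equation derived from the invariance problem of Matkowski means. arXiv:2203.16862.

\bibitem{KV11} A.E. Koudou and P. Vallois (2011). Which distributions have the Matsumoto--Yor property? \emph{Electron. Commun. Probab.} \textbf{16}, 556--566.

\bibitem{KV} A.E. Koudou and P. Vallois (2012). Independence properties of the Matsumoto--Yor type. \emph{Bernoulli} \textbf{18}, 119--136. arXiv:1203.0381.

\bibitem{KW} A.E. Koudou and J. Weso{\l}owski (2022). Independence preserving property of Kummer laws. arXiv:2212.03150.

\bibitem{LW} G. Letac and J. Weso{\l}owski (2000). An independence property for the product of GIG and gamma laws. \emph{Ann. Probab.} \textbf{28}, 1371--1383.

\bibitem{MY} H. Matsumoto and M. Yor (2001). An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals, Part II: The role of the generalized inverse Gaussian laws. \emph{Nagoya Math. J.} \textbf{162}, 65--86.

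\bibitem{SU} M. Sasada and R. Uozumi (2022). Yang--Baxter maps and independence preserving property. arXiv:2212.00963.

\end{thebibliography}

\end{document}
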